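# The exact complexity of smooth ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(0)=0$ and $h'(t)=g(t,h(t))$, where $g$ is polynomial-time computable. It is known that $h$ can be PSPACE-complete when $g$ is Lipschitz or $C^1$. We determine the complexity in the open cases $C^k$ ($k\ge2$) and $C^\infty$. For $C^k$, and already for $C^{1,\theta}$, it is exactly polynomial time with $O(\log n)$ nested counting quantifiers. For $C^\infty$ it is exactly polynomial time with $o(\log n)$ such quantifiers. We also locate the growth rate of the derivatives of $g$ at which hardness for the counting hierarchy begins.

## 1. Introduction

Fix $m\ge 1$ and let $Q=[-1,1]^m$. An *instance* is a polynomial-time computable $g:[0,1]\times Q\to\mathbb R^m$ together with a solution $h:[0,1]\to Q$ of
$$h(0)=0,\qquad h'(t)=g(t,h(t)).$$
We write $C^{k,\theta}$ for the $C^k$ functions whose $k$-th derivatives are $\theta$-Hölder. We write $g\in C^{(\infty,k)}$ if $\partial_t^\mu\partial_y^\alpha g$ exists and is continuous for all $\mu$ and all $|\alpha|\le k$. For $k\ge2$ we have $C^{(\infty,k)}\subset C^k\subset C^{1,\theta}$.

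### Previous results

Ko [Ko83] showed that $h$ is computable in polynomial space if $g$ is Lipschitz. Kawamura [Ka] proved a matching lower bound and asked what happens if $g$ is infinitely differentiable. For analytic $g$, the solution is polynomial-time computable [Mü, KF].

The best results between these extremes are due to Kawamura, Ota, Rösnick and Ziegler [KORZ]. They proved PSPACE-hardness for $C^{(\infty,1)}$. For each fixed $k\ge2$ they proved hardness for the counting hierarchy CH with $g\in C^{(\infty,k)}$, and left the gap between CH and PSPACE open.

They state explicitly that they have no hardness result for $C^\infty$, although one is sometimes attributed to them (for instance in passing in [BN]). For $C^\infty$, the known lower bound was the #P-hardness of integration [Fr; Ko91, Theorem 5.33]. To my knowledge, no upper bound better than PSPACE was known in either case.

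### New results

Let $\mathrm{CH}[O(\log n)]$ and $\mathrm{CH}[o(\log n)]$ denote polynomial time with the indicated number of nested counting quantifiers. Precise definitions are in Section 2. We have
$$\mathrm{CH}\subseteq \mathrm{CH}[o(\log n)]\subseteq \mathrm{CH}[O(\log n)]\subseteq\mathrm{PSPACE}.$$
For a function class $\mathcal G$, let $\mathrm{IVP}(\mathcal G)$ be the class of languages that reduce in polynomial time to the solution of some instance with $g\in\mathcal G$.

**Theorem 1.** *In every dimension $m\ge1$, for all $0<\theta\le1$ and $2\le k<\infty$,*
$$\mathrm{IVP}(C^{1,\theta})=\mathrm{IVP}(C^k)=\mathrm{IVP}(C^{(\infty,k)})=\mathrm{CH}[O(\log n)],$$
$$\mathrm{IVP}(C^\infty)=\mathrm{CH}[o(\log n)].$$
*In each case, $h$ is computable in polynomial time with an oracle from the class on the right. For each $k$, there is a single scalar instance in $C^{(\infty,k)}$ whose solution is hard for $\mathrm{CH}[O(\log n)]$.*

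Both upper bounds and the $C^\infty$ lower bound are new. The lower bound for finite $k$ is implicit in the proof of [KORZ], and it also follows from our construction.

For the second theorem, consider $C^\infty$ functions $g$ such that, for some constant $C$,
$$\|\partial^\alpha g\|_\infty\le 2^{C(1+|\alpha|)^{1+\varepsilon}}\qquad\text{for all }\alpha\in\mathbb N^{m+1}.\tag{$G_\varepsilon$}$$

**Theorem 2.** *Let $\varepsilon\in(0,1]$ be rational.*

*(a) Some scalar instance satisfying $(G_\varepsilon)$ has a CH-hard solution.*

*(b) For every instance satisfying $(G_\varepsilon)$, the solution can be computed with error $2^{-n}$ in time $2^{O(n^\varepsilon)}$.*

By (b), the exponent $1+\varepsilon$ in (a) cannot be replaced by $1+o(1)$ unless $\mathrm{CH}\subseteq\bigcap_{\gamma>0}\mathrm{DTIME}(2^{n^\gamma})$.

**Corollary 3.**

*(a) For $2\le k<\infty$, some $C^k$ instance has a PSPACE-hard solution if and only if $\mathrm{PSPACE}=\mathrm{CH}[O(\log n)]$. Some $C^\infty$ instance has one if and only if $\mathrm{PSPACE}=\mathrm{CH}[o(\log n)]$.*

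*(b) The following are equivalent:*

1. $\mathrm P=\mathrm{CH}[O(\log n)]$.
2. *Every $C^{1,\theta}$ instance has a polynomial-time solution.*
3. *Every scalar $C^\infty$ instance has a polynomial-time solution.*

These statements are unconditional. We do not separate the counting classes from PSPACE, which would prove $\mathrm P\ne\mathrm{PSPACE}$.

### Method

Our starting point is an idea of Pauly and Steinberg [PS], which builds on Ziegler's discrete advice [Zi]. A function that merely *happens to be* analytic, or Schwartz, differs from one presented as such by missing constants. These constants can be chosen to be *falsifiable*: a wrong value has a finite refutation. Conversely, discrete data can be hidden in bump functions whose amplitudes are damped enough to control more and more derivatives.

Our $g$ only happens to be smooth, since its program supplies values and no derivative bounds. We give a method of order $k$ that multiplies the number of correct bits by more than $k$ using two counting quantifiers. It combines quasilinearization [BK] with Carleman's linearization [Ca].

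To reach $o(\log n)$ quantifiers, $k$ must tend to infinity. This requires infinitely many constants, which cannot be built into a machine. We therefore make the advice "order $k$ works at precision $n$" falsifiable by a witness of polynomial length. The machine can then find the advice itself, using two more quantifiers.

For the lower bounds, we combine the register simulation of [Ka, KORZ] with a graded damping of the bumps that keeps the precision polynomial.

## 2. Preliminaries

Logarithms are binary. Vectors carry the maximum norm and matrices the induced norm.

### Real functions

A function on a box is polynomial-time computable if it has a polynomial modulus of continuity and its values at dyadic points can be approximated within $2^{-n}$ in time polynomial in $n$ and the length of the point [Ko91].

A language *reduces to $h$* if a polynomial-time machine decides it when given any oracle that supplies $2^{-n}$-approximations of $h$ at dyadic points. Here $n$ is written in unary and answers have $O(n)$ bits. Since $h$ is Lipschitz, this includes the reductions of [Ka, KORZ]. Our lower bounds use a single query, so the results hold for their definitions too.

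### Counting machines

A *counting machine* is a deterministic Turing machine with one extra operation, the *count step*. In a count step, the machine specifies a length $p$ and integers $a\le b$, and branches over all $w\in\{0,1\}^p$, writing $w$ on a tape. The configuration accepts if and only if the number of accepting branches lies in $[a,b]$. All paths must have polynomial length. This is a variant of the threshold machines of [PaS].

The *depth* $r(n)$ is the largest number of count steps on any path, over all inputs of length $n$. The classes $\mathrm{CH}[O(\log n)]$ and $\mathrm{CH}[o(\log n)]$ consist of the languages decided with depth $O(\log n)$ and $o(\log n)$, respectively. Depth-first search places both in PSPACE.

We use Wagner's theorem [Wa, Theorem 7; see KORZ, Section 2]. It says that the truth of Boolean formulas preceded by $\ell$ quantifiers of the form "for at least $a$ assignments to this block of variables" is complete for the $\ell$-th level of CH. In particular, every language in CH has a counting machine of bounded depth.

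Existential branching, universal branching and negation are special count steps. It follows that both classes are closed under polynomial-time Turing reductions: guess the oracle answers and check them universally. If the oracle has depth $r$, this takes depth at most $3+\max_{n'\le \mathrm{poly}(n)}r(n')$.

**Lemma 4 (iterated sums).** *Let $p=p(|x|)$ be a polynomial and $F$ a deterministic polynomial-time oracle machine. On input $(x,i,u,w)$, with $i<p$ and $u,w\in\{0,1\}^p$, suppose that $F$ asks queries in $\{0,1\}^p$, whose answers are integers of absolute value less than $2^{2p}$. Suppose that, whatever the answers, $F$ outputs an integer of absolute value less than $2^p$. Define*
$$V_0=0,\qquad V_{i+1}(u)=\sum_{w\in\{0,1\}^p}F^{V_i}(x,i,u,w).$$
*Then a counting machine, given $(x,d,u,v)$ with $d\le p$, decides whether $V_d(u)=v$ with at most $2d$ count steps on each path.*

*Proof.* We define a procedure $\mathrm{Test}(i,u,v)$. For $i=0$, it accepts if and only if $v=0$.

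The procedure $\mathrm{Test}(i+1,u,v)$ makes a count step over triples $(w,\mathbf a,c)$, where $\mathbf a$ is a list of possible oracle answers and $0\le c<2^{p+1}$. Each triple has exactly one code, and all other branches reject. A branch runs $F$ with the answers $\mathbf a$. It rejects unless $\mathbf a$ has exactly the required length and $c<2^p+(\text{output of }F)$. It then branches universally over the query–answer pairs $(u',a')$ and calls $\mathrm{Test}(i,u',a')$.

By induction, for each $w$ only the list of true answers can survive. Hence exactly $2^{2p}+V_{i+1}(u)$ branches accept. The count step tests whether this number equals $2^{2p}+v$. Each level of the recursion adds two count steps and a fixed polynomial amount of time. ∎

## 3. The upper bounds

Fix an instance with $g\in C^{1,\theta}$. By decreasing $\theta$, we may assume that it is rational. If $g\in C^\infty$, we take $\theta=1$. A bound $M$ on $|g|$ and a Lipschitz constant of $g$ are built into our machines.

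Let $n$ be the desired number of bits, and put
$$\lambda=\lceil\log n\rceil,\qquad s_0=\lceil 9\lambda/\theta\rceil,\qquad \zeta=2^{-(\lambda+1)n}.$$
It suffices to treat large $n$, so assume $\lambda\ge2$ and $s_0<n$. In this section, $k$ and $s$ are integers with $1\le k\le\lambda$ and $s_0\le s\le n$. Consequently
$$k2^{-s}\le1,\qquad \zeta\le2^{-(k+\theta)s}.$$

### 3.1 Linearization of order $k$

Let $Y(y)=(y^\alpha)_{|\alpha|\le k}$ be the vector of monomials of degree at most $k$, including $1$. It has $D\le(k+1)^m$ entries, and $|Y(y)|\le 1$ on $Q$. Put $G(t,y)=Y'(y)\,g(t,y)$, where $Y'$ is the Jacobian. Then
$$\frac{d}{dt}Y(h(t))=G(t,h(t)).\tag{1}$$

We approximate $G(t,\cdot)$ near a point $z\in Q$ by a linear function of $Y$. Let $\eta=2^{-s}$. Let $\sigma_i=1$ if $z_i\le0$, and $\sigma_i=-1$ otherwise. Write $\Delta_if(y)=f(y+\sigma_i\eta e_i)-f(y)$. Newton's interpolation operator is
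$$If(y)=\sum_{|\alpha|\le k}(\Delta^\alpha f)(z)\,b_\alpha(y),\qquad b_\alpha(y)=\prod_{i=1}^m\binom{\sigma_i(y_i-z_i)/\eta}{\alpha_i}.$$
All its nodes lie in $Q$, and it reproduces polynomials of total degree at most $k$. Define the $D\times D$ matrix $A_s(t,z)$ by the polynomial identity
$$I[G(t,\cdot)](y)=A_s(t,z)\,Y(y).$$

Choose a polynomial $P=P(n)\ge n+2$, and put $\tau=2^{-P}$. We take $P$ so large that, for every $k\le\lambda$, we have $D\tau\le\zeta$ and
$$|G(t,y)-G(t',y')|\le\zeta,\qquad \lambda|Y(y)-Y(y')|\le\zeta\tag{2}$$
whenever $|t-t'|\le\tau$ and $|y-y'|\le(M+1)\tau$. This is possible because $G$ and $Y$ have Lipschitz constants $O(k^2)$.

A *grid point* is a point with coordinates in $\tau\mathbb Z$. At grid points, the entries of $G$ and $A_s$ are linear combinations of values of $g$, with rational coefficients computable in time $\mathrm{poly}(n)$. We can therefore fix polynomial-time algorithms that produce approximations $\tilde G$ and $\tilde A_s$ whose entries lie in $\tau\mathbb Z$ and have error at most $\tau$. The errors in norm are then at most $\zeta$. The polynomial time bound is independent of $k$ and $s$.

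### 3.2 Falsifiable advice

Call $k$ *valid for $n$* if
$$\|\tilde A_s(t,z)\|\le\lambda,\qquad |\tilde G(t,y)-\tilde A_s(t,z)Y(y)|\le\lambda2^{-(k+\theta)s}\tag{3}$$
for all $s_0\le s\le n$ and all grid points $t\in[0,1]$ and $y,z\in Q$ with $|y-z|\le2^{-s}$.

A *refutation* of $k$ is such a tuple $(s,t,y,z)$ that violates (3). It has polynomial length and can be checked in polynomial time.

**Lemma 5.** *If $k$ is fixed and $g\in C^{k,\theta}$, then $k$ is valid for all sufficiently large $n$.*

*Proof.* Implied constants depend only on $g,k,m,\theta$. Let $f$ be a component of $G(t,\cdot)$. Write $f=T+R$, where $T$ is the Taylor polynomial of degree $k$ at $z$. The monomial coefficients of $T$ are $O(1)$, and $|R(y)|=O(|y-z|^{k+\theta})$. Hence $(\Delta^\alpha R)(z)=O(\eta^{k+\theta})$ for $|\alpha|\le k$.

The monomial coefficients of $b_\alpha$ are $O(\eta^{-k})$. Those of $If=T+IR$ are therefore $O(1)$. For $|y-z|\le\eta$ we have $|b_\alpha(y)|\le1$, so
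$$f(y)-If(y)=R(y)-IR(y)=O(\eta^{k+\theta}).$$
Thus $A_s$ and $G$ satisfy (3) with a constant $K$, independent of $n$, in place of $\lambda$. Passing to $\tilde A_s$ and $\tilde G$ adds at most $2\zeta$ to either left-hand side. So (3) holds once $\lambda\ge\max(k,K+2)$. ∎

### 3.3 One round

Let $t_j=j\tau$ for $0\le j\le2^P$, and let $N=6\lambda+(\lambda+1)n$. Given $s$ and grid points $z_j\in Q$, put $B_j=\tilde A_s(t_j,z_j)$ and
$$U_j=\sum_{\nu=0}^{N}\ \sum_{0\le j_1<\dots<j_\nu<j}\tau^\nu B_{j_\nu}\cdots B_{j_1}Y(0).\tag{4}$$
Define $z'_j$ as follows. Take the coordinates of $U_j$ that belong to the monomials $y_1,\dots,y_m$, round them to the grid, and project onto $Q$.

**Lemma 6.** *Suppose that $k$ is valid for $n$ and that $|z_j-h(t_j)|\le2^{-s-1}$ for all $j$. Put*
$$s'=\min\{n,\lceil(k+\theta/2)s\rceil\}.$$
*Then $|z'_j-h(t_j)|\le2^{-s'-1}$ for all $j$.*

*Proof.* Write $\delta=2^{-(k+\theta)s}$ and $X_j=Y(h(t_j))$. Choose a grid point $\hat y_j\in Q$ within $\tau$ of $h(t_j)$. Then $|\hat y_j-z_j|\le2^{-s}$. For $t\in[t_j,t_{j+1}]$, (2) and (3) give
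$$\begin{aligned}|G(t,h(t))-B_jX_j|\le{}&|G(t,h(t))-\tilde G(t_j,\hat y_j)|+|\tilde G(t_j,\hat y_j)-B_jY(\hat y_j)|\\&+\|B_j\|\,|Y(\hat y_j)-X_j|\\ \le{}&2\zeta+\lambda\delta+\zeta\le(\lambda+3)\delta.\end{aligned}$$
Integrating (1), we obtain
$$|X_{j+1}-(\mathrm{Id}+\tau B_j)X_j|\le\tau(\lambda+3)\delta.$$

Define $W_0=Y(0)$ and $W_{j+1}=(\mathrm{Id}+\tau B_j)W_j$. Since $\|B_j\|\le\lambda$ and $j\tau\le1$,
$$|X_j-W_j|\le j\tau(1+\tau\lambda)^j(\lambda+3)\delta\le e^\lambda(\lambda+3)\delta.$$

Expanding the product that defines $W_j$ gives (4) without the restriction $\nu\le N$. For $\nu\ge6\lambda$, the terms of length $\nu$ contribute at most
$$\binom j\nu(\tau\lambda)^\nu\le\frac{\lambda^\nu}{\nu!}\le\Big(\frac{e\lambda}{\nu}\Big)^\nu\le2^{-\nu}.$$
Hence $|W_j-U_j|\le2^{-N}\le\delta$. Since $\lambda\ge2$, it follows that
$$|X_j-U_j|\le e^\lambda(\lambda+4)\delta\le2^{3\lambda-(k+\theta)s}\le2^{-s'-2}.$$
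The last inequality uses $\theta s/2\ge 9\lambda/2\ge3\lambda+3$.

Rounding adds at most $\tau\le2^{-s'-2}$. Projection onto $Q$ does not increase the distance to $h(t_j)$. ∎

### 3.4 Iterating the rounds

Since $g$ is Lipschitz, Euler's method, with projection onto $Q$, reaches accuracy $2^{-s_0-2}$ in $O(2^{s_0})=n^{O(1)}$ steps. So, given $j$, we can compute in polynomial time a grid point $z^{(0)}_j\in Q$ within $2^{-s_0-1}$ of $h(t_j)$.

For any $k\le\lambda$, valid or not, obtain $z^{(i+1)}$ from $z^{(i)}$ by one round with $s=s_i$, and put
$$s_{i+1}=\min\{n,\lceil(k+\theta/2)s_i\rceil\}.$$
The least $d$ with $s_d=n$ satisfies
$$d\le\left\lceil\frac{\log n}{\log(k+\theta/2)}\right\rceil.\tag{5}$$
If $k$ is valid, Lemma 6 gives $|z^{(d)}_j-h(t_j)|\le2^{-n-1}$.

This iteration has the form required by Lemma 4, with $x=(1^n,k)$. Let $V_{i+1}(j,l)$ be $\tau^{-2N}$ times the $y_l$-coordinate of (4), formed from $z^{(i)}$ and $s_i$. Every summand is then an integer. The summation variable $w$ encodes $(\nu,j_1,\dots,j_\nu)$ uniquely, and all other strings contribute $0$.

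To compute a summand, $F$ first obtains $z^{(i)}_{j_1},\dots,z^{(i)}_{j_\nu}$. For $i=0$ it uses Euler's method. For $i>0$ it queries $V_i$, rescales, rounds and projects. It then computes at most $N$ matrices and multiplies them exactly. Whatever the oracle answers, these matrices are evaluated at grid points of $[0,1]\times Q$. The output length is therefore bounded by one polynomial in $n$, independent of $i$, $k$ and the oracle. So Lemma 4 applies for a sufficiently large polynomial $p$.

By guessing $V_d(j,l)$ and verifying it, we get a counting machine $\mathcal T$ with the following property. On input $(1^n,k,j,l,v)$, it decides whether the $l$-th coordinate of $z_j^{(d)}$ is at least $v\tau$, using at most $2d+1$ count steps on each path.

### 3.5 Proof of the upper bounds in Theorem 1

**The case $g\in C^{1,\theta}$.** Take $k=1$, which is valid for all large $n$ by Lemma 5. By (5), $\mathcal T$ then has depth $O(\log n)$. Binary search on $v$ computes $z_j^{(d)}$. Since $h$ is Lipschitz, $h$ is polynomial-time computable with an oracle in $\mathrm{CH}[O(\log n)]$.

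**The case $g\in C^\infty$.** Call $k$ *admissible* if $k$ is valid and either $k=\lambda$ or $k+1$ is not valid. An admissible $k$ exists for all large $n$, because $1$ is valid. Consider the following counting machine on input $(1^n,j,l,v)$.

1. Existentially guess $k\in\{1,\dots,\lambda\}$ and, unless $k=\lambda$, a refutation of $k+1$. Check the refutation, and reject if it is incorrect.
2. Universally check that no tuple refutes $k$ and that $\mathcal T$ accepts $(1^n,k,j,l,v)$.

This machine accepts if and only if $\mathcal T$ accepts for some admissible $k$. Binary search on $v$ therefore finds the maximum, over admissible $k$, of the $l$-th coordinate of $z_j^{(d)}$. Each of these numbers is within $2^{-n-1}$ of $h_l(t_j)$, so their maximum is too.

To bound the depth, fix $k_0\ge2$. By Lemma 5, for large $n$ we have $\lambda\ge k_0$ and none of $1,\dots,k_0$ has a refutation. Then *every* path that survives step 1 has $k\ge k_0$, including the paths that later reject. By (5), the depth is at most
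$$3+2\left\lceil\frac{\log n}{\log k_0}\right\rceil.$$
Since $k_0$ is arbitrary, the depth is $o(\log n)$.

In both cases, closure under Turing reductions gives the upper bound on $\mathrm{IVP}$. ∎

## 4. The lower bounds

It suffices to take $m=1$, since further components can be set to zero. The notation of Section 3 is no longer in use.

### 4.1 A step function

Let $E(u)=e^{-1/u}$ for $u>0$, and $E(u)=0$ otherwise. Put
$$S(u)=\frac{E(u-\frac14)}{E(u-\frac14)+E(\frac34-u)}.$$
The function $S:\mathbb R\to[0,1]$ is smooth. It equals $0$ for $u\le\frac14$ and $1$ for $u\ge\frac34$. Both $S$ and $S'$ are polynomial-time computable on $[0,1]$.

Cauchy's estimate on the disc of radius $u/2$ about $u>0$ gives
$$|E^{(r)}(u)|\le r!\,(2/u)^re^{-2/(3u)}\le3^r r!^2.$$
Gevrey bounds of the form $C^{r+1}r!^2$ are preserved by sums, products and reciprocals of functions bounded away from zero. The denominator of $S$ is at least $e^{-4}$. Hence, for some constant $C$,
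$$\|S^{(r)}\|_\infty\le C^{r+1}r!^2.\tag{6}$$

### 4.2 A register program

Fix a counting machine that decides a language $L$, and an input $x$ of length $n$. Let $\ell=\ell(x)\ge1$ bound the number of count steps on each path, where $\ell$ is polynomial-time computable and polynomially bounded.

By adding rejecting branches, we may assume that every count step branches over $\{0,1\}^p$ for a polynomial $p=p(n)$. A node $v$ of depth $j$ in the computation tree is then a sequence of $j$ such strings. Let $\mathrm{val}(v)\in\{0,1\}$ indicate whether $v$ accepts.

We use integer registers $R_0,\dots,R_\ell$, initially zero. For a node $v$ of depth $j$ and a sign $\sigma=\pm1$, define a program $\Pi(v,\sigma)$ recursively.

- If $v$ is a leaf, execute $R_j\leftarrow R_j+\sigma\,\mathrm{val}(v)$.
- If $v$ is a count step with interval $[a,b]$, first run $\Pi(vw,+1)$ for every $w\in\{0,1\}^p$. Then execute $R_j\leftarrow R_j+\sigma\cdot[a\le R_{j+1}\le b]$, where the bracket denotes the truth value. Finally run $\Pi(vw,-1)$ for every $w$.

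By induction from the leaves, if $R_{j+1},\dots,R_\ell$ start at zero, then $\Pi(v,\sigma)$ adds $\sigma\,\mathrm{val}(v)$ to $R_j$ and restores all other registers.

The full program is $\Pi(\mathrm{root},+1)$ followed by $\Pi(\mathrm{root},-1)$. After the first half, $R_0=[x\in L]$ and all other registers are zero. At the end, all registers are zero. Within each call at depth $j$, the register $R_{j+1}$ rises from $0$ to the number of accepting children and then falls back. So all registers stay in $[0,2^p]$.

We now lay the program out in time. Let $\bar x\in[0,2^n)$ be the binary value of $x$, and assign to $x$ the interval
$$I_x=1-2^{-n}+2^{-2n-1}[\bar x,\bar x+1].$$
These intervals tile $[0,1)$. Divide $I_x$ into *slots* of length $2^{-q}$, where
$$q=2n+2+(p+2)\ell.$$

A call at depth $j$ receives $2^{(p+2)(\ell-j)}$ consecutive slots, so each root call receives half of $I_x$. A leaf uses its first slot. An inner node divides its slots into $2^{p+2}$ equal parts. It uses the first $2^{p+1}+1$ parts, in order, for its subcalls and its own instruction. That instruction occupies the first slot of its part.

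All remaining slots are idle. The instruction in a given slot can be found in polynomial time by descending the tree.

### 4.3 The differential equation

A *schedule* assigns to each $x$ integers $s_0,\dots,s_\ell$ with
$$s_\ell\ge q^2,\qquad s_j\ge2s_{j+1}\quad(0\le j<\ell).$$
We require that $\min(s_j,N)$ be computable in time polynomial in $n+N$. The registers are encoded by the number
$$y=\sum_{i=0}^\ell R_i2^{-s_i}\in[0,2^{p+1-q^2}]\subseteq[0,\tfrac14].\tag{7}$$

Put $g=0$ on idle slots and at $t=1$. On a slot $[t_0,t_0+2^{-q}]$ whose instruction changes $R_j$ with sign $\sigma$, put
$$g(t,y)=\sigma\,2^{q-s_j}\,S'\big(2^q(t-t_0)\big)\,\psi(y).\tag{8}$$
For a leaf $v$, the function $\psi$ is the constant $\mathrm{val}(v)$. For an inner node, $\psi(y)=\Phi(2^{s_{j+1}}y)$, where for $i\in\mathbb Z$ and $0\le u\le1$,
$$\varphi(i)=[a\le(i\bmod2^{p+1})\le b],\qquad \Phi(i+u)=\varphi(i)+\big(\varphi(i+1)-\varphi(i)\big)S(u).$$
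The function $\Phi$ is smooth and equals $\varphi(i)$ on $[i-\frac14,i+\frac14]$.

Since $g$ vanishes near the ends of each slot, it is smooth on $[0,1)\times[-1,1]$. With the convention $s_{\ell+1}=q$, (6) and (8) give
$$|\partial_t^\mu\partial_y^\nu g|\le K_{\mu+\nu}\,2^{(\mu+1)q+\nu s_{j+1}-s_j},\qquad K_\rho=2^{O((\rho+1)\log(\rho+2))}.\tag{9}$$
On leaf slots, the derivatives with $\nu\ge1$ vanish.

**Lemma 7.** *Let $1\le k\le\infty$. Suppose that $\partial_t^\mu\partial_y^\nu g\to0$ uniformly in $y$ as $t\to1$, for all integers $\mu\ge0$ and $0\le\nu\le k$. Then $g$ is polynomial-time computable and belongs to $C^{(\infty,k)}$, which means $C^\infty$ if $k=\infty$. The solution exists on $[0,1]$, and at the midpoint $c_x$ of $I_x$ it satisfies*
$$h(c_x)=2^{-s_0}[x\in L].$$

*Proof.* By the mean value theorem and induction, the stated derivatives exist at $t=1$, vanish there, and are continuous. In particular, $g$ is Lipschitz.

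A dyadic $t<1$ lies in some $I_x$ with $|x|$ at most the length of $t$. To compute $g(t,y)$ to $N$ bits, find the slot containing $t$ and its instruction. If $s_j>N+q+c$, for a suitable constant $c$, output $0$. Otherwise all exponents in (8) are polynomially bounded, and we evaluate (8) directly. Thus $g$ is polynomial-time computable.

It remains to show that the solution follows the program. Suppose that $h(t_0)$ encodes the registers at the start of a slot, and that the instruction adds $\sigma\beta$ to $R_j$, where $\beta\in\{0,1\}$. Consider the curve
$$\gamma(t)=h(t_0)+\sigma\beta\,2^{-s_j}S\big(2^q(t-t_0)\big).$$
It has the form (7), with $R_j$ replaced by a real number between its old and new values. It solves the equation provided that $\psi(\gamma(t))=\beta$ throughout the slot.

This is clear for a leaf. For an inner node, split $2^{s_{j+1}}\gamma(t)$ into three parts.

- The registers with index $i>j+1$ contribute an integer multiple of $2^{p+1}$, because $s_{j+1}-s_i\ge q^2\ge p+1$.
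- Register $j+1$ contributes $R_{j+1}\in[0,2^p]$.
- The registers with index $i\le j$ contribute a nonnegative number that is at most $2^{p+1+s_{j+1}-s_j}\le\frac14$.

Hence $\psi(\gamma(t))=[a\le R_{j+1}\le b]=\beta$. By uniqueness, $h=\gamma$ on the slot.

Induction over the slots gives the claimed value at $c_x$. By (7), $h(t)\to0$ as $t\to1$, so the solution extends to $t=1$. ∎

### 4.4 Proof of the lower bounds in Theorem 1

Suppose that the machine has depth $r(n)=O(\log n)$. Take $\ell=c\lceil\log(n+2)\rceil$, with the integer $c$ so large that $\ell\ge r(n)$ for all $n$. Use the schedule
$$s_\ell=q^2,\qquad s_j=2\left\lceil\frac{\ell}{j+1}\right\rceil s_{j+1}.$$
Although the ratios $s_j/s_{j+1}$ are unbounded, their product is polynomial:
$$s_0\le q^2\prod_{i=1}^\ell\frac{4\ell}{i}=q^2\,\frac{(4\ell)^\ell}{\ell!}\le q^2(4e)^\ell=(n+2)^{O(1)}.$$
So whenever Lemma 7 applies, one query for $h(c_x)$ to $s_0+2$ bits is a polynomial-time reduction from $L$ to $h$.

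An inner node of depth $j$ has $j+1\le r(n)$. Therefore, if $\nu\,r(n)\le\ell$, then $\nu s_{j+1}\le s_j/2$ at every inner node. On leaf slots, only $\nu=0$ matters. By (9), we conclude that
$$\sup_{I_x\times[-1,1]}|\partial_t^\mu\partial_y^\nu g|\le K_{\mu+\nu}\,2^{(\mu+1)q-q^2/2}\qquad\text{if }\nu\,r(n)\le\ell.\tag{10}$$
For fixed $\mu$ and $\nu$, the right-hand side tends to $0$ as $n\to\infty$.

For finite $k$, choose $c$ so that $k\,r(n)\le\ell$ for all $n$. Then (10) and Lemma 7 give $L\in\mathrm{IVP}(C^{(\infty,k)})$.

If $r(n)=o(\log n)$, then for every fixed $\nu$ the condition in (10) holds for all large $n$. Lemma 7 then applies with $k=\infty$, so $L\in\mathrm{IVP}(C^\infty)$. The construction does not need to know how fast $r(n)/\log n$ tends to zero.

Finally, $\mathrm{CH}[O(\log n)]$ has a complete language. It consists of the triples $(\mathcal M,x,1^T)$ such that the machine $\mathcal M$ accepts $x$ when every path is made to reject as soon as it exceeds $T$ steps or $\log T$ count steps. Every language in the class reduces to it by taking $T$ to be a sufficiently large polynomial in $|x|$. Applying the construction to this language gives a single hard instance for each finite $k$. Theorem 1 is proved. ∎

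## 5. Proof of Theorem 2

**Part (a).** Let $L$ be the set of true Boolean formulas preceded by any number of Wagner's counting quantifiers. Let $\ell(x)$ be the number of quantifiers in $x$, or $1$ if there are none or $x$ is malformed. Choose an integer $\kappa\ge2$ with $1/(\kappa-1)\le\varepsilon$. Use the schedule
$$s_{\ell+1}=q,\qquad s_j=s_{j+1}^{\,\kappa}\quad(0\le j\le\ell).$$
Repeated powering with a cutoff computes $\min(s_j,N)$ in polynomial time.

Write $s=s_{j+1}\ge q$ and $\rho=\mu+\nu+1$. The exponent in (9) is at most $\rho s-s^\kappa$. For fixed $\rho$, this tends to $-\infty$ as $n\to\infty$, uniformly in $j$. So Lemma 7 applies with $k=\infty$.

Moreover, $\rho s-s^\kappa\le0$ if $s^{\kappa-1}\ge\rho$, and $\rho s\le\rho^{1+\varepsilon}$ otherwise. Together with the bound on $K_{\mu+\nu}$, this proves $(G_\varepsilon)$.

For each fixed number $\ell$ of quantifiers, $s_0=q^{\kappa^{\ell+1}}$ is polynomial in $n$. By Wagner's theorem, every level of CH reduces to this one solution $h$.

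**Part (b).** We use a Taylor method of high order, in the spirit of the algorithms for Gevrey functions in [KMRZ]. Let $k=n+c$, for a large constant $c$. By $(G_\varepsilon)$, we can choose $\Lambda=2^{O(n^\varepsilon)}\ge1$ such that $\|\partial^\alpha g\|_\infty\le\Lambda^{1+|\alpha|}$ for all $|\alpha|\le k+1$.

Define $F_1=g$ and $F_{j+1}=\partial_tF_j+(D_yF_j)g$, so that $h^{(j)}(t)=F_j(t,h(t))$. Give a factor $\partial^\alpha g_i$ the weight $1+|\alpha|$. By induction, each component of $F_j$ is a sum of at most $(m+1)^{j-1}(j-1)!$ products. Each product has at most $j$ factors, of total weight at most $2j-1$.

Let $H=2^{O(n^\varepsilon)}$ be a power of two with $H\ge(m+1)\Lambda^2$. Then
$$\|F_j\|_\infty,\ \|D_yF_j\|_\infty\le j!\,H^j\qquad(j\le k+1).$$

To compute $h(t)$, we may assume that $t$ is dyadic with $O(n)$ bits. Take $H^2$ steps of size $\tau=t/H^2$ with the map
$$\Psi(u,y)=y+\sum_{j=1}^k\frac{\tau^j}{j!}F_j(u,y).$$
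Evaluate each step within $H^{-2}2^{-k}$ and project onto $Q$.

We have $(\tau H)^2\le\tau$ and $\tau H\le\frac12$. The truncation error of one step along $h$ is therefore at most $(\tau H)^{k+1}\le\tau2^{1-k}$. If $L_g$ is a Lipschitz constant of $g$, then $\Psi(u,\cdot)$ has Lipschitz constant at most
$$1+\tau L_g+\sum_{j\ge2}(\tau H)^j\le1+(L_g+2)\tau.$$
So the total error is at most $3e^{L_g+2}2^{-k}\le2^{-n}$.

Each step takes time polynomial in $n$. Indeed, one-sided difference quotients of mesh $2^{-\mathrm{poly}(n)}$ give the derivatives of $g$ of order at most $k$ to any prescribed polynomial number of bits. Polynomially many bits suffice, by the above description of $F_j$ as a sum of products. The coefficients $F_j/j!$ are then obtained from these derivatives by $k$ Picard iterations on truncated power series. The total time is $H^2\,\mathrm{poly}(n)=2^{O(n^\varepsilon)}$. ∎

## 6. Proof of Corollary 3

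Part (a) follows by applying Theorem 1 to a PSPACE-complete language.

In part (b), Theorem 1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Assume 3. Theorem 1 then gives $\mathrm{CH}[o(\log n)]=\mathrm P$. Let $L\in\mathrm{CH}[O(\log n)]$. We show that $L\in\mathrm P$ by the padding argument used in [AB] to prove Ladner's theorem.

Let $M_1,M_2,\dots$ be a standard enumeration of deterministic machines in which each machine occurs infinitely often. We define a language $L'$ and a function $H$ by simultaneous recursion. Put
$$L'=\{x\,0\,1^{n^{H(n)}}: x\in L,\ n=|x|\}.$$
For $n<16$, put $H(n)=1$. Otherwise let $b=\lfloor\log\log n\rfloor$. Let $H(n)$ be the least $i\le b$ such that $M_i$ decides $L'$ within $i(|u|+1)^i$ steps on all strings $u$ of length at most $b$. If there is no such $i$, put $H(n)=b$. Since $L\in\mathrm{PSPACE}$, exhaustive search computes $H(n)$ in time polynomial in $n$.

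We claim that $L'\in\mathrm P$. If $H(n)\to\infty$, then $\log n=o(\log n^{H(n)})$, so $L'\in\mathrm{CH}[o(\log n)]=\mathrm P$. Otherwise $H$ takes some value $i$ infinitely often, and then $M_i$ decides $L'$ in polynomial time.

Since $L'\in\mathrm P$, some $M_i$ passes the test for every $b$. Hence $H$ is bounded. The padding is therefore a polynomial-time reduction from $L$ to $L'$, and $L\in\mathrm P$. ∎
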